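\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\def\HH{\mathbb{H}}
\def\OO{\mathcal{O}}
\DeclareMathOperator{\area}{area}

\title{On Dirichlet polygons and ortho spectrum rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Masai and McShane that the ortho
spectrum determines a hyperbolic surface with totally geodesic boundary up to
finitely many possibilities. The proof uses one hexagon formula and the area
of a Dirichlet polygon. It needs no bound on the systole and no compactness
theorem for moduli space, and it allows any number of boundary components.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context}
One cannot always hear the shape of a closed hyperbolic surface, but McKean
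\cite{McK} showed that only finitely many such surfaces share a length
spectrum. When there is a totally geodesic boundary one may listen instead to
the \textit{ortho spectrum} of Basmajian \cite{Bas}, which records the lengths
of the geodesic arcs perpendicular to the boundary at both ends. It determines
the total length of the boundary \cite{Bas} and the area \cite{Bri}.

Masai and McShane \cite{MM} showed that it does not determine the surface, or
even the systole. They also proved the analogue of McKean's theorem for compact
surfaces with one boundary component \cite[Theorem 5.1]{MM}. Le Quellec
\cite{LeQ} extended this to several boundary components, and proved it for the
simple ortho spectrum as well.

The proof in \cite{MM} fixes the boundary length by Basmajian's identity and
chooses a pants decomposition by Bers' theorem. An induction along a spanning
tree of the decomposition bounds the lengths of its curves from below.
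Mumford's criterion then confines the surfaces to a compact part of moduli
space, where a discreteness argument of Wolpert \cite{Wol} applies. As far as
we know, all previous proofs pass through a systole bound and compactness in
moduli space.

\subsection{Statement of Results}
We prove the finiteness theorem (Theorem \ref{thm.main}) without any of these
tools. There are two observations.
\begin{itemize}
\item Place all the surfaces in the hyperbolic plane so that they share one
lifted ortho geodesic. Any other boundary lift is located by its distances to
the two boundary lifts at the ends of this arc. It follows that all the
Dirichlet polygons are cut out by \textit{one} locally finite family of half
planes.
\item A locally finite family of half planes cuts out only finitely many
polygons with a given area and a bounded number of edges.
\end{itemize}
The argument gives a little more (Theorem \ref{thm.discrete}). Multiplicities
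play no role, and it is enough that all the ortho lengths lie in a given
discrete set and that one of them is prescribed. Cusps may also be allowed
(Paragraph \ref{cusps}).

\subsection{Questions, remarks, further work}
Several of our ingredients are old. Using discreteness of a spectrum to leave
finitely many choices for the side pairings of a fundamental polygon is
McKean's idea; see also Dryden \cite{Dry}. There one first bounds the diameter
of the polygon, a step which Lemma \ref{lem.area} lets us omit. Lemma
\ref{lem.dirichlet} is classical (cf.\ \cite[Chapters 9 and 10]{Bea}), and we
include its proof for completeness. Trigonometric relations among ortho lengths
are central to \cite{MM} and to work of Doan \cite{Doa}. Doan and Le \cite{DL}
proved finiteness, in each topological type, for the surfaces whose ortho
lengths all have integer hyperbolic cosine. This is a precedent for the kind of
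hypothesis made in Theorem \ref{thm.discrete}.

We obtain no explicit bound on the number of surfaces, so we do not answer the
question in \cite{MM} of whether there is one depending only on the topology.
We also make use of non simple ortho geodesics, and do not recover Le Quellec's
theorem on the simple ortho spectrum.

\section{Ortho geodesics}\label{sec.ortho}

Until Paragraph \ref{cusps}, a \textit{surface} is a compact connected
hyperbolic surface $Y$, orientable or not, with non empty totally geodesic
boundary. Its area is $2\pi|\chi(Y)|$.

We write $Y=C/\Gamma$, where the universal cover $C$ is a closed convex subset
of the hyperbolic plane $\HH$, and $\Gamma$ is a discrete group of isometries
of $\HH$ which preserves $C$ and acts freely on it. We are free to move the
pair $(C,\Gamma)$ by an isometry of $\HH$.

The frontier of $C$ is an infinite, locally finite union of complete geodesics,
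called the \textit{sides} of $C$. Since $\partial Y$ has a collar of constant
width, two distinct sides are at positive distance and have a unique common
perpendicular. The images in $Y$ of these perpendiculars are the
\textit{ortho geodesics}, and the \textit{ortho spectrum} $\OO(Y)$ is the
multiset of their lengths. In particular, \textit{the distance between any two
distinct sides of $C$ belongs to $\OO(Y)$.}

Call a set $S\subset(0,\infty)$ \textit{discrete} if $S\cap(0,L]$ is finite for
every $L$. The set of values of $\OO(Y)$ is discrete. Indeed, choose a compact
set $K$ whose translates cover $\partial C$. An ortho geodesic of length at
most $L$ has a lift starting in $K$, and this lift joins two of the finitely
many sides that come within $L$ of $K$.

\section{Geometry of polygons}

Here we collect three elementary lemmas. None of them involves the ortho
spectrum.

\subsection{Right angled hexagons}
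Consider three geodesics at pairwise positive distances, none of which
separates the other two. Together with their common perpendiculars they bound a
convex right angled hexagon. If $t,s,a$ are the lengths of three consecutive
edges of such a hexagon, and $b$ is the length of the edge opposite the middle
one, then \cite[Theorem 2.4.1]{Bus}
\begin{equation}\label{eq.hexagon}
\cosh b=\sinh a\,\sinh t\,\cosh s-\cosh a\,\cosh t .
\end{equation}

\begin{lem}\label{lem.locate}
Let $\alpha,\beta$ be geodesics at distance $t>0$, and let $a,b>0$. There are
at most two geodesics $\lambda$ such that $d(\lambda,\alpha)=a$,
$d(\lambda,\beta)=b$, and none of $\alpha,\beta,\lambda$ separates the other
two.
\end{lem}

\begin{proof}
Equation \eqref{eq.hexagon} determines the distance $s$ along $\alpha$ between
the feet of the perpendiculars to $\beta$ and to $\lambda$. This leaves two
choices for the second foot. From that foot one reaches $\lambda$, at a right
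angle, by travelling a distance $a$ perpendicularly to $\alpha$ into the half
plane containing $\beta$.
\end{proof}

\subsection{Dirichlet polygons}
Let $Y=C/\Gamma$ be a surface and $o$ an interior point of $C$. For
$g\in\Gamma\setminus\{1\}$, the \textit{bisector of $g$} is the perpendicular
bisector of the segment from $o$ to $go$. The \textit{Dirichlet polygon} is
$$P=\{x\in C : d(x,o)\le d(x,go)\text{ for all }g\in\Gamma\}.$$
It is the intersection of the closed half planes which contain $o$ and are
bounded by a side of $C$ or by a bisector. These geodesics form a locally
finite family. They are pairwise distinct: the bisector of $g$ determines $go$
and hence $g$, and it is not a side because it separates two interior points
of $C$.

The translate $gP$ consists of the points of $C$ for which $go$ is a nearest
point of the orbit $\Gamma o$. So the translates of $P$ form a locally finite
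tiling of $C$, and $\area(P)=\area(Y)$. As $Y$ is compact, $P$ is a compact
convex polygon, with finitely many edges.

\begin{lem}\label{lem.dirichlet}
With this notation:
\begin{enumerate}
\item $P$ has at most $6+3\area(Y)/\pi$ edges.
\item $\Gamma$ is generated by the set $E$ of elements whose bisectors contain
an edge of $P$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $x\in P$ lies in exactly $k$ tiles $g_1P,\dots,g_kP$, so that it
lies on exactly $k-1$ bisectors. It is a vertex of $P$ if and only if at least
two of the geodesics defining $P$ pass through it. This means that $k\ge3$ if
$x$ is interior to $C$, and that $k\ge2$ if $x\in\partial C$.

This condition is $\Gamma$-invariant. So if $x$ is a vertex, then so are all
the points of $P\cap\Gamma x$, namely the $k$ distinct points $g_i^{-1}x$. The
angles of $P$ at these points are the angles of the tiles at $x$. They add up
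to $2\pi$ if $x$ is interior to $C$ and to $\pi$ otherwise, and in both cases
their average is at most $2\pi/3$. The sets $P\cap\Gamma x$ partition the
vertices, so if $P$ has $n$ edges the Gauss--Bonnet formula gives
$$\area(Y)\ge (n-2)\pi-\frac{2\pi n}{3}=\frac{\pi n}{3}-2\pi .$$
This proves (1).

For (2), join $o$ to $go$ by a path in the interior of $C$ which avoids the
vertices of the tiles and crosses finitely many edges. Whenever it passes from
a tile $hP$ to a tile $h'P$ we have $h^{-1}h'\in E$, and $g$ is the product of
these elements.
\end{proof}

\subsection{Polygons of a given area}
The next lemma takes the place of the systole bound and of compactness in
moduli space.

\begin{lem}\label{lem.area}
Let $\mathcal{H}$ be a family of closed half planes containing a point $o$.
Suppose that, for each $R$, only finitely many of them have boundary within
distance $R$ of $o$. Then, for any $N\in\mathbb{N}$ and $0<A<\infty$, only
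finitely many sets of area $A$ are intersections of at most $N$ members of
$\mathcal{H}$.
\end{lem}

\begin{proof}
Suppose that $P_n=H_n^1\cap\dots\cap H_n^N$, for $n=1,2,\dots$, are pairwise
distinct and have area $A$, where $H_n^j\in\mathcal{H}$ and repetitions are
allowed. After passing to a subsequence we may assume, for each $j$, that
either $H_n^j$ is independent of $n$ or $d(o,\partial H_n^j)\to\infty$. Let $Q$
be the intersection of the half planes of the first kind, with $Q=\HH$ if there
are none. Then $P_n\subset Q$ for all $n$.

If $B$ is any ball centred at $o$, the half planes of the second kind contain
$B$ once $n$ is large, and then $Q\cap B\subset P_n$. So $\area(Q\cap B)\le A$
for every $B$, and therefore $\area(Q)\le A$. Thus $Q\setminus P_n$ has area
zero. But $P_n$ is closed, and $Q$, being closed and convex of positive area,
is the closure of its interior. Hence $P_n=Q$ for every $n$, a contradiction.
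\end{proof}

\section{Rigidity: McKean's Theorem}

\begin{thm}\label{thm.main}
Let $\Sigma$ be a compact connected surface with non empty boundary, and let
$X$ be a hyperbolic structure on $\Sigma$ with totally geodesic boundary. Up to
isometry, only finitely many such structures $Y$ on $\Sigma$ satisfy
$\OO(Y)=\OO(X)$.
\end{thm}

In particular the systole of $Y$ can take only finitely many values. Theorem
\ref{thm.main} is the case of the next statement in which $S$ is the set of
values of $\OO(X)$, $t=\min S$ and $A=2\pi|\chi(\Sigma)|$.

\begin{thm}\label{thm.discrete}
Let $S\subset(0,\infty)$ be discrete, $t\in S$ and $A>0$. Up to isometry, there
are only finitely many surfaces $Y$ of area $A$ such that every element of
$\OO(Y)$ lies in $S$ and $t\in\OO(Y)$.
\end{thm}

\subsection{A common position for the surfaces}
Fix a geodesic segment $\sigma\subset\HH$ of length $t$. Let $o$ be its
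midpoint, and let $\alpha,\beta$ be the geodesics perpendicular to $\sigma$ at
its endpoints. Each surface $Y$ as in Theorem \ref{thm.discrete} has an ortho
geodesic of length $t$. Moving a lift of it onto $\sigma$, we can write
$Y=C/\Gamma$ in such a way that $\alpha$ and $\beta$ are sides of $C$. Then $o$
is an interior point of $C$. Call such a pair $(C,\Gamma)$
\textit{normalised}.

Let $\mathcal{L}$ be the set of all sides of all the sets $C$, and
$\mathcal{G}$ the union of all the groups $\Gamma$, as $(C,\Gamma)$ runs over
the normalised pairs.

\begin{prop}\label{prop.finite}
For every $R>0$:
\begin{enumerate}
\item only finitely many $\lambda\in\mathcal{L}$ satisfy $d(o,\lambda)\le R$;
\item only finitely many $g\in\mathcal{G}$ satisfy $d(o,go)\le R$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Suppose that $\lambda\ne\alpha,\beta$ and $d(o,\lambda)\le R$. Then
$\alpha,\beta,\lambda$ are three sides of one convex set $C$, so none separates
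the other two. The distances $d(\lambda,\alpha)$ and $d(\lambda,\beta)$ belong
to the finite set $S\cap(0,R+t/2]$. By Lemma \ref{lem.locate}, each pair of
values accounts for at most two geodesics $\lambda$.

(2) The geodesics $g\alpha$ and $g\beta$ belong to $\mathcal{L}$ and come
within $R+t/2$ of $o$. By (1) there are finitely many possibilities for the
ordered pair $(g\alpha,g\beta)$. This pair determines the restriction of $g$ to
$\sigma$, since $g\sigma$ is its common perpendicular, and only two isometries
of $\HH$ have a given restriction to $\sigma$.
\end{proof}

\subsection{Proof of Theorem \ref{thm.discrete}}
Let $\mathcal{H}$ be the family of closed half planes which contain $o$ and are
bounded by a member of $\mathcal{L}$ or by the bisector of an element of
$\mathcal{G}\setminus\{1\}$. The bisector of $g$ is at distance $d(o,go)/2$
from $o$, so Proposition \ref{prop.finite} shows that $\mathcal{H}$ satisfies
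the hypothesis of Lemma \ref{lem.area}.

The Dirichlet polygon $P$ of a normalised pair, centred at $o$, has area $A$.
By Lemma \ref{lem.dirichlet}(1) it is an intersection of at most $6+3A/\pi$
members of $\mathcal{H}$, one for each edge. So by Lemma \ref{lem.area} only
finitely many polygons $P$ occur.

Now fix $P$. If the bisector of $g$ contains an edge of $P$, then $go$ is the
mirror image of $o$ in that bisector, so $d(o,go)$ is bounded in terms of $P$
alone. By Proposition \ref{prop.finite}(2) there are finitely many
possibilities for the set $E$ of Lemma \ref{lem.dirichlet}(2). Since $E$
generates $\Gamma$ and $C=\Gamma P$, there are only finitely many normalised
pairs. \qed

\begin{rmk}
The condition $t\in\OO(Y)$ cannot be dropped. Take a sequence of pairs of pants
whose boundary lengths all tend to $0$. By the Collar Lemma their shortest
ortho lengths tend to infinity, so the union of their ortho spectra is a
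discrete set.
\end{rmk}

\subsection{Surfaces with cusps}\label{cusps}
Both theorems also hold for complete orientable surfaces of finite area with
cusps, provided that the geodesic boundary is compact and non empty. This
includes the punctured discs of \cite[Paragraph 5.2]{MM}.

Section \ref{sec.ortho} used only the compactness of $\partial Y$. Compactness
of $Y$ was needed only to see that $P$ is a polygon with finitely many edges,
and we replace that step as follows. Every Dirichlet region in $\HH$ of a
finitely generated non elementary Fuchsian group has finitely many edges
\cite[Theorem 10.1.2]{Bea}, and $P$ is the intersection of such a region with
$C$. For $x\in P$, the distance $d(o,x)$ equals the distance between the images
of $o$ and $x$ in $Y$. Hence $P\cap\partial C$ is bounded, and only finitely
many sides of $C$ meet $P$. So $P$ is a convex polygon of finite area with
finitely many edges.

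Some of its vertices are now ideal. These have angle $0$, so the average angle
in the proof of Lemma \ref{lem.dirichlet} is still at most $2\pi/3$. The rest
of the argument is unchanged.

\end{document}
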